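\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dom}{\mathcal{D}[f]}
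\newcommand{\TS}{\RR^{3\times3}_{\mathrm{sym},0}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Nonisothermal Ball--Majumdar nematic flows:\\ the local entropy inequality\\ and slowly growing heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions of the three-dimensional nonisothermal Beris--Edwards system with the singular free energy of Ball and Majumdar. Let the heat conductivity and the thermal energy grow like $\vt^k$ and $\vt^m$. Feireisl, Schimperna, Rocca and Zarnescu proved existence, with an integrated entropy inequality, assuming among other things that $k+2m/3>9$ and that the rotational coefficient $\Gamma$ grows linearly. We obtain the local entropy inequality, the local energy balance and a velocity in the Leray class, for all data of finite energy and entropy. For constant $\Gamma$ this holds whenever $k>0$ and $1<m<3(k+1)/2$, and also for $m=1$, $k>1/3$. For linearly growing $\Gamma$ it holds whenever $k>1$ and $1\le m<3(k+1)/2$. Constant heat conductivity is covered under conditions on the size of the material constants, again for arbitrary data.
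\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 76A15, 35D30, 35Q35.

\section{Introduction}

The purpose of this paper is to construct global weak solutions, satisfying both laws of thermodynamics in local form, for the model of nematic flows studied by Feireisl, Schimperna, Rocca and Zarnescu in \cite{FSRZ}. The unknowns are the velocity $\vu$, the pressure $p$, the absolute temperature $\vt$ and the symmetric traceless order tensor $\QQ$. The free energy is
\begin{equation}\label{free}
 \mathcal F=\frac12|\nabla\QQ|^2+\vt f(\QQ)-\frac\lambda2|\QQ|^2-\vt\log\vt-a\vt^m ,
\end{equation}
where $f$ is the potential of Ball and Majumdar \cite{BM},
\begin{equation}\label{BM}
 f(\QQ)=\inf\Big\{\int_{S^2}\rho\log\rho\dd\pp\ \Big|\ \rho\ge0,\ \int_{S^2}\rho\dd\pp=1,\ \int_{S^2}\Big(\pp\otimes\pp-\frac13\II\Big)\rho\dd\pp=\QQ\Big\}.
\end{equation}
We normalize the surface measure to have total mass one, which only adds a constant to $f$. The set $\dom$ on which $f$ is finite consists of the tensors with eigenvalues in $(-1/3,2/3)$. The product $\vt f(\QQ)$ blows up at the boundary of this set and degenerates as $\vt\to0$.

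Let the heat conductivity be $\kappa(\vt)=\kappa_0+\kappa_1\vt^k$ and the rotational coefficient be $\Gamma(\vt)=\Gamma_0+\Gamma_1\vt$. The main theorem of \cite{FSRZ} provides a weak solution when
\begin{equation}\label{old}
 \Gamma_1>0,\qquad A:=k+\frac{2m}3>9,\qquad \frac32<m\le\frac{6k}5,
\end{equation}
and the initial temperature is bounded above and away from zero. These conditions force $k>5$. The entropy inequality is obtained only after integration over the whole domain. Its local form is recovered in \cite[Theorem 5.1]{FSRZ} for a different model, in which a multiple of $\vt^{-2}$ is added to $\kappa$. To our knowledge these remain the best global existence results for \eqref{free}.

We prove the local entropy inequality without changing the heat flux, and we allow all data of finite energy and entropy. For $\Gamma_1>0$ we replace \eqref{old} by $k>1$, $1\le m<3(k+1)/2$. We can also take $\Gamma$ constant, and then every $k>0$ is admissible when $1<m<3(k+1)/2$. The precise statement is Theorem~\ref{th:main}.

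The proof has three main steps. First, we estimate $\nabla f(\QQ)$ only on the set where $f(\QQ)$ exceeds $|\log\vt|$ by a constant. This bounds $f(\QQ)$ in $L^2(0,T;L^6)$ without any information on $1/\vt$, and makes the entropy flux integrable. Second, we estimate the dissipation on each dyadic range of temperatures. Here we combine multipliers in the spirit of Boccardo and Gallou\"et \cite{BG} with the integration by parts and the Hessian inequality for $f$ introduced in \cite{FSRZ}. Third, we have to control the work of the stress generated by $\vt f(\QQ)$, which has the size of $\vt|\nabla\vu|$. For $A\le1$ the heat equation gives no $L^2$-bound on $\vt$. We show that the harmful part of this work is, up to a term of favourable sign, $\vt$ times the material derivative of a bounded function of $\QQ$. After mollifying at a temperature-dependent scale we move the derivative onto $\vt$, and gain a negative power of the specific heat.

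In the last section we reach the endpoint $k=0$, $m=1$, $\Gamma_1=0$. There we need $\kappa/\Gamma$ to be large and the alignment parameter $\xi$ to be small, while the data remain arbitrary. We do not know whether these two conditions can be removed.

We close with some related work. The weak formulation through the total energy follows Bul\'\i\v cek, Feireisl and M\'alek \cite{BFM}. When the singular potential is not multiplied by $\vt$, existence for bounded coefficients was proved in \cite{FRSZ}. The isothermal system was studied by Wilkinson \cite{Wi}, whose maximum principle for $f(\QQ)$ we use in the approximation, and in the corotational case by Du, Hu and Wang \cite{DHW}. For the nonisothermal Ericksen--Leslie system with small data see \cite{DL}. A stress proportional to the temperature also occurs in the viscoelastic model of Bathory, Bul\'\i\v cek and M\'alek \cite{BBM}, who control its work through growth assumptions on the conductivity and on the relaxation term. The blow-up rates of $f$ and of its gradient were determined in \cite{LXZ}. Liu and Xu \cite{LX} recently gave a new proof of the Hessian inequality and deduced $H^1$-regularity of $f(\QQ)$ for an isothermal gradient flow.

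\medskip\noindent{\bf Plan of the paper.} Section~\ref{sec:model} contains the equations and the main theorem, which is proved in Section~\ref{sec:proof}. The required properties of $f$ are established in Section~\ref{sec:BM}. Section~\ref{sec:border} treats the borderline exponents. The approximate solutions are constructed in the Appendix.

\section{The mathematical problem}\label{sec:model}

\subsection{The equations of the model}

Let $\Omega=(\RR/2\pi\mathbb Z)^3$, let $T>0$ be arbitrary, and put $\Omega_T=(0,T)\times\Omega$. The symbol $\iint$ denotes integration over $\Omega_T$, or over the indicated subset. We write $\Dt=\partial_t+\vu\cdot\nabla$ and $(\nabla\vu)_{ij}=\partial_ju_i$. The symmetric and antisymmetric parts of $\nabla\vu$ are $\DD$ and $\WW$, and $\MM=\QQ+\frac13\II$. By $f'$ and $f''$ we mean the gradient and the Hessian of $f$ in the space $\TS$ of symmetric traceless tensors, evaluated at $\QQ$. The symbols $\nabla f$, $\Delta f$, $\Dt f$ denote derivatives of the composite function $f(\QQ)$.

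The mechanical equations are those of Beris and Edwards \cite{BE}:
\begin{gather}
 \Div\vu=0,\qquad \partial_t\vu+\Div(\vu\otimes\vu)=\Div\sigma,\qquad \sigma=\TT-p\II,\label{mom}\\
 \Dt\QQ=\SSS+\Gamma(\vt)\HH.\label{Qeq}
\end{gather}
Here
\begin{align}
 \HH&=\AAA-\vt f',\qquad \AAA=\Delta\QQ+\lambda\QQ,\label{defH}\\
 \SSS&=(\xi\DD+\WW)\MM+\MM(\xi\DD-\WW)-2\xi(\QQ:\nabla\vu)\MM,\notag\\
 \TT&=2\mu(\vt)\DD+\Sigma(\HH)-\nabla\QQ\odot\nabla\QQ,\notag\\
 \Sigma(\HH)&=2\xi(\HH:\QQ)\MM-\xi(\HH\MM+\MM\HH)+\QQ\HH-\HH\QQ,\notag
\end{align}
and $(\nabla\QQ\odot\nabla\QQ)_{ij}=\partial_i\QQ:\partial_j\QQ$. The tensor $\SSS$ belongs to $\TS$, and
\begin{equation}\label{adj}
 \Sigma(\VV):\nabla\vu=-\VV:\SSS\qquad\text{for all }\VV\in\TS .
\end{equation}
The internal energy and the entropy associated with \eqref{free} are
\begin{align*}
 e&=\tfrac12|\nabla\QQ|^2-\tfrac\lambda2|\QQ|^2+e_c(\vt), & e_c(\vt)&=\vt+a(m-1)\vt^m,\\
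 s&=s_c(\vt)-f(\QQ), & s_c(\vt)&=1+\log\vt+am\vt^{m-1}.
\end{align*}
The specific heat is $c_V=e_c'=\vt s_c'\ge1$. The system is closed by the heat equation
\begin{equation}\label{heat}
 \Dt e_c(\vt)-\Div(\kappa(\vt)\nabla\vt)=\vt\,\Dt f+2\mu(\vt)|\DD|^2+\Gamma(\vt)|\HH|^2 .
\end{equation}
See \cite{FRSZ,FSRZ} for its derivation.

\subsection{Assumptions on coefficients and data}\label{subsec:hyp}

We take $\lambda\ge0$, $\xi\in\RR$, $a>0$, $m\ge1$ and $k\ge0$. The choice $m=1$ gives constant specific heat. The transport coefficients satisfy
\begin{gather*}
 \mu\in C([0,\infty)),\qquad 0<\underline\mu\le\mu\le\overline\mu,\\
 \kappa(r)=\kappa_0+\kappa_1r^k,\quad \kappa_0,\kappa_1>0,\qquad
 \Gamma(r)=\Gamma_0+\Gamma_1r,\quad \Gamma_0>0,\ \Gamma_1\ge0 .
\end{gather*}
We set $\gamma=0$ if $\Gamma_1=0$ and $\gamma=1$ if $\Gamma_1>0$, and we keep the notation $A=k+2m/3$. The initial data satisfy
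\begin{gather*}
 \vu_0\in L^2(\Omega;\RR^3),\quad \Div\vu_0=0,\qquad \QQ_0\in H^1(\Omega;\TS),\quad f(\QQ_0)\in L^1(\Omega),\\
 \vt_0\in L^m(\Omega),\quad \vt_0>0\ \text{a.e.},\quad \log\vt_0\in L^1(\Omega).
\end{gather*}
The potential \eqref{BM} is convex, and smooth in $\dom$. On $\dom$ we have $|\QQ|\le1$ and, since $f(0)=0$, also $0\le f\le f':\QQ\le|f'|$. Put
\[
 \varpi=\min\{1,|f'|\}.
\]
In Section~\ref{sec:BM} we check that the sublevel sets of $f$ are compact in $\dom$, that $\Sigma(f')$ is symmetric, and that for an absolute constant $C_0\ge1$
\begin{gather}
 C_0^{-1}\mathrm e^{f}\le1+|f'|\le C_0\mathrm e^{2f},\label{f1}\\
 (f':\VV)^2\le C_0f''[\VV,\VV]\quad\text{for all }\VV\in\TS,\label{f2}\\
 |\Sigma(f')|\le C_0|\xi|\varpi,\qquad |f':\SSS|\le C_0|\xi|\varpi|\DD| .\label{f3}
\end{gather}

\subsection{Weak formulation and main result}

As in \cite{FSRZ}, equation \eqref{heat} is replaced by a balance for the total energy $\cE=\frac12|\vu|^2+e$ and an inequality for the entropy. Let
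\[
 \widehat\kappa(\vt)=\int_0^\vt\kappa(r)\dd r,\qquad \widetilde\kappa(\vt)=\int_1^\vt\frac{\kappa(r)}r\dd r,\qquad
 \varsigma=\frac{2\mu|\DD|^2+\Gamma|\HH|^2}{\vt}+\kappa|\nabla\log\vt|^2 .
\]
We denote by $\cE_0$ and $s_0$ the values of $\cE$ and $s$ computed from the initial data.

\begin{definition}\label{def:weak}
A weak solution is a quadruplet $(\vu,p,\QQ,\vt)$ with $\vt>0$ a.e.,
\begin{gather*}
 \vu,\ \nabla\QQ\in L^\infty(0,T;L^2),\qquad \vt^m,\ \log\vt,\ f(\QQ)\in L^\infty(0,T;L^1),\\
 \log\vt\in L^2(0,T;H^1),\qquad p,\ \nabla\vu,\ \nabla^2\QQ,\ \partial_t\QQ\in L^1(\Omega_T),
\end{gather*}
such that $\Div\vu=0$ and \eqref{Qeq} hold a.e., $\QQ(0)=\QQ_0$, and
\begin{gather}
 \iint\big[\vu\cdot\partial_t\boldsymbol\varphi+(\vu\otimes\vu-\sigma):\nabla\boldsymbol\varphi\big]+\io\vu_0\cdot\boldsymbol\varphi(0)=0,\label{wmom}\\
 \iint\Big[\cE\partial_t\varphi+\big(\cE\vu-\sigma^t\vu-\nabla\QQ:(\SSS+\Gamma\HH)\big)\cdot\nabla\varphi+\widehat\kappa(\vt)\Delta\varphi\Big]+\io\cE_0\varphi(0)=0,\label{wen}\\
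 \iint\big[s\,\partial_t\varphi+s\vu\cdot\nabla\varphi+\widetilde\kappa(\vt)\Delta\varphi+\varsigma\varphi\big]+\io s_0\varphi(0)\le0\label{went}
\end{gather}
for all test functions in $C_c^\infty([0,T)\times\Omega)$, nonnegative in \eqref{went}. Every term is required to be integrable.
\end{definition}

\begin{theorem}\label{th:main}
Let the assumptions of Subsection~\ref{subsec:hyp} hold, with
\begin{equation}\label{range}
 k>\gamma,\qquad 1\le m<\tfrac32(k+1).
\end{equation}
If $m=1$ and $\xi\ne0$, assume also that $k>1/3$. Then there is a weak solution in the sense of Definition~\ref{def:weak}. It satisfies
\begin{gather*}
 \vu\in L^2(0,T;H^1),\qquad \QQ\in L^2(0,T;H^2),\qquad f(\QQ)\in L^2(0,T;L^6),\\
 p\in L^{5/3}(\Omega_T),\qquad \vt\in L^r(\Omega_T)\quad\text{for all }r<A+1 .
\end{gather*}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 2.2]{FSRZ} imply those of Theorem~\ref{th:main}. Identities \eqref{wmom} and \eqref{wen} are the ones used there, and test functions independent of $x$ in \eqref{went} give the integrated entropy inequality. By \eqref{wen}, $\cE\in C([0,T];H^{-4})$ and $\cE(0)=\cE_0$. By \eqref{Qeq}, $\partial_t\QQ\in L^r(\Omega_T)$ for $r<\min\{\frac{20}{11},\frac{2(A+1)}{A+2+\gamma}\}$. The upper bound on $m$ is needed only to pass to the limit in the thermal energy and entropy and in their convective fluxes.
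\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

So that the argument can be reused in Section~\ref{sec:border}, we assume for now only that $k\ge\gamma$ and $1\le m<\frac32(k+1)$. We fix a number $\delta$ such that
\begin{equation}\label{delta}
 0\le\delta<\min\Big\{\frac1{30},\ \frac{k+1}{3m}-\frac29\Big\},\qquad\text{and}\quad \delta<A-1\ \text{ if }A>1 .
\end{equation}
Theorem~\ref{th:main} corresponds to $\delta=0$. Constants $c$ may depend on the coefficients, the data, $T$ and $\delta$. Constants $C$ depend only on the coefficients, and on $\xi$ only through an upper bound for $|\xi|$. Neither depends on the approximation index $n$ or on the levels $L,M,M_0,N$ below, unless this is indicated. A dyadic number is an element of $\{1,2,4,\dots\}$.

\subsection{Approximate solutions}

Let $n$ be dyadic and $\ep=1/n$. We take the thermal energy $z$ as the unknown and define a truncated temperature and the thermal diffusivity by
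\[
 \vt=\Theta_n(z):=\min\{e_c^{-1}(z_+),n\},\qquad d=\kappa/c_V .
\]
In \eqref{defH}, and hence in $\TT$ and $\varsigma$, we replace $\HH$ by
\begin{equation}\label{Hn}
 \HH=\AAA-(\vt+\ep)f' .
\end{equation}
The approximate system consists of \eqref{Qeq} and
\begin{gather}
 \Div\vu=0,\qquad\partial_t\vu+\ep\Delta^4\vu+\nabla p=\Div(\TT-\vu\otimes\vu),\label{amom}\\
 \Dt z-\Div(d(\vt)\nabla z)=G:=\vt\,\Dt f+2\mu|\DD|^2+\ep|\Delta^2\vu|^2+\Gamma|\HH|^2 .\label{aheat}
\end{gather}
The data $\vu_{0,n}$, $\QQ_{0,n}$ are mollifications of $\vu_0$, $\QQ_0$ at scale $\ep$, and $z_{0,n}=e_c(\vt_{0,n})$ with $\vt_{0,n}=\min\{\max\{\vt_0,\ep\},n\}$. By Jensen's inequality $f(\QQ_{0,n})$ is at most the mollification of $f(\QQ_0)$. It is therefore bounded for each $n$, and converges to $f(\QQ_0)$ in $L^1$. We put
\begin{gather*}
 e_n=\tfrac12|\nabla\QQ|^2-\tfrac\lambda2|\QQ|^2+\ep f+z,\qquad \cE_n=\tfrac12|\vu|^2+e_n,\qquad
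 s_n=s_c(1)+\int_{e_c(1)}^z\frac{\mathrm dr}{\Theta_n(r)}-f,\\
 \widehat\kappa_n=\int_0^zd(\Theta_n(r))\dd r,\qquad \widetilde\kappa_n=\int_{e_c(1)}^z\frac{d(\Theta_n(r))}{\Theta_n(r)}\dd r .
\end{gather*}
Where $0<z\le e_c(n)$, the last three quantities equal $s$, $\widehat\kappa(\vt)$ and $\widetilde\kappa(\vt)$. The following result is proved in the Appendix.

\begin{proposition}\label{prop:approx}
The approximate problem has a solution with
\begin{gather*}
 \vu\in L^2(0,T;H^7)\cap H^1(0,T;H^{-1}),\qquad p=\Delta^{-1}\Div\Div(\TT-\vu\otimes\vu),\\
 \QQ\in L^2(0,T;H^2)\cap H^1(0,T;L^2),\qquad f(\QQ)\in L^\infty(\Omega_T),\\
 z\in C([0,T];L^1)\cap L^1(0,T;W^{1,1}),\qquad \operatorname{ess\,inf}z>0,
\end{gather*}
and $\min\{z,N\}\in L^2(0,T;H^1)$ for all $N$. Whenever $\Phi'$ is Lipschitz and $\Phi''$ has compact support,
\begin{equation}\label{ren}
 \Dt\Phi(z)-\Div(d\,\Phi'(z)\nabla z)+d\,\nabla z\cdot\nabla\Phi'(z)=\Phi'(z)G .
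\end{equation}
Moreover,
\begin{gather}
 \partial_t\cE_n+\Div\big(\cE_n\vu-\sigma^t\vu-\nabla\QQ:(\SSS+\Gamma\HH)\big)-\Delta\widehat\kappa_n=\ep\big(|\Delta^2\vu|^2-\vu\cdot\Delta^4\vu\big),\label{aen}\\
 \partial_ts_n+\Div(s_n\vu)-\Delta\widetilde\kappa_n=\varsigma+\ep\vt^{-1}|\Delta^2\vu|^2 .\label{aent}
\end{gather}
These identities hold in the sense of distributions, and $\cE_n,s_n\in C([0,T];L^1)$.
\end{proposition}

\subsection{A priori estimates}\label{subsec:apriori}

\noindent{\bf Energy-entropy estimate.} By \eqref{aen}, $\io\cE_n$ is constant in time. We have $|\QQ|\le1$ and $s_n+f+|\log\vt|\le c+2z$. Integrating \eqref{aent} therefore gives
\begin{equation}\label{basic}
 \sup_t\io\big(|\vu|^2+|\nabla\QQ|^2+z+\vt^m+|\log\vt|+f\big)+\iint\Big(\varsigma+\frac\ep\vt|\Delta^2\vu|^2\Big)\le c .
\end{equation}
In particular, $\log\vt$ is bounded in $L^2(0,T;H^1)$.

\medskip\noindent{\bf Estimate of the singular potential.} Let
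\[
 y=f(\QQ)-|\log\vt|-\log\big(C_0(1+2\lambda)\big),\qquad \chi_y=\min\{y_+,1\}.
\]
Where $y>0$, \eqref{f1} gives $\min\{\vt,1\}(1+|f'|)\ge1+2\lambda$. There we have $\vt|f'|\ge2\lambda$, and so $\lambda\QQ:f'\le\frac12\vt|f'|^2$. Testing \eqref{Hn} with $-\chi_yf'$, we find
\[
 \io\chi_yf''[\nabla\QQ,\nabla\QQ]+\int_{\{0<y<1\}}\nabla y\cdot\nabla f+\frac12\io\chi_y\vt|f'|^2\le-\io\chi_y\HH:f'
 \le\frac12\io\chi_y\vt|f'|^2+\io\frac{|\HH|^2}{2\vt},
\]
where $f''[\nabla\QQ,\nabla\QQ]=\sum_if''[\partial_i\QQ,\partial_i\QQ]$. Since $\nabla y\cdot\nabla f\ge-\frac14|\nabla\log\vt|^2$, it follows from \eqref{f2} and \eqref{basic} that $\iint_{\{y>1\}}|\nabla f|^2\le c$. Thus $(y-1)_+$ is bounded in $L^2(0,T;H^1)$. As $0\le f\le(y-1)_++|\log\vt|+c$, we conclude that
\begin{equation}\label{fL6}
 \|f(\QQ)\|_{L^2(0,T;L^6)}\le c .
\end{equation}

\medskip\noindent{\bf Estimate of the dissipation.} We first rewrite the heat source. By \eqref{Qeq} and \eqref{Hn},
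\[
 \vt\,\Dt f+\Gamma|\HH|^2=\vt f':\SSS+\Gamma\big(\AAA-(\vt+\ep)f'\big):(\AAA-\ep f').
\]
We also have $f':\Delta\QQ=\Delta f-f''[\nabla\QQ,\nabla\QQ]$. With $g(\vt)=\Gamma(\vt)(\vt+2\ep)$, this gives
\begin{gather}
 G=\cR-g\Delta f-\lambda g\,\QQ:f'+\vt f':\SSS,\label{source}\\
 \cR:=2\mu|\DD|^2+\ep|\Delta^2\vu|^2+\Gamma|\AAA|^2+\ep(\vt+\ep)\Gamma|f'|^2+gf''[\nabla\QQ,\nabla\QQ].\notag
\end{gather}
Note that $0\le g'\le2g/\vt$ and, by \eqref{f2},
\begin{equation}\label{gradf}
 g|\nabla f|^2\le C_0\cR .
\end{equation}
Since $g|f'|\le2\Gamma(|\AAA|+|\HH|)$, Young's inequality and \eqref{basic} yield
\begin{equation}\label{lam}
 \lambda g|\QQ:f'|\le\tfrac18\cR+R_0+\lambda^2\Gamma_1\vt^2,\qquad \iint R_0\le c,
\end{equation}
where $R_0=8\lambda^2\Gamma+\Gamma|\HH|^2/\vt+\lambda^2\Gamma_0\vt$. Set
\[
 \zeta_1=\frac{C_0^2\xi^2}{4\underline\mu},\qquad \zeta=\min\Big\{\zeta_1,\frac{\Gamma_0}4\Big\},\qquad \cP=\cR+\zeta\vt^2\varpi^2 .
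\]
Then $\xi^2+\zeta_1\le C\zeta$, and \eqref{f3} implies
\begin{equation}\label{work0}
 r\,|\vt f':\SSS|\le\underline\mu|\DD|^2+r^2\zeta_1\vt^2\varpi^2\qquad\text{for all }r\ge0 .
\end{equation}
For dyadic $L$ we define $\omega_L=\min\{1,L/\vt\}$ and
\[
 E(L)=\iint\omega_L\cP+L\iint_{\{\vt>L\}}\kappa|\nabla\log\vt|^2,\qquad X=\sup_LL^{-\delta}E(L).
\]
Because $\vt\le n$, we have $E(L)=E(n)=\iint\cP$ for $L\ge n$. Hence $X$ is finite and the supremum is attained at some $L\le n$. All sums over $M$ below run over dyadic numbers.

\begin{proposition}\label{prop:rec}
Let $\alpha(M)=\sup_{r\ge M}\Gamma(r)/\kappa(r)$. For every dyadic $M_0$ above a threshold independent of $n$, and every dyadic $L\le n$,
\begin{equation}\label{rec}
 E(L)\le c(M_0)\big(1+X^{1/2}\big)+576\,C_0X\sum_{M_0\le M\le L}\alpha(M)M^\delta+XW,
\end{equation}
where
\[
 W=cM_0^{1+\delta-A}\quad\text{if }A>1,\qquad W=C|\xi|\sum_{M_0\le M\le L}\frac{M^\delta}{c_V(M)^{1/2}}\quad\text{if }A\le1 .
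\]
\end{proposition}

\begin{proof}
{\it Step 1: testing the heat equation.} Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
 \psi_L(\vt)=\int_0^\vt\chi(r/L)\dd r,\qquad h_L(\vt)=\psi_L(\vt)/\vt .
\]
Since $\psi_L$ is concave and nondecreasing,
\[
 \tfrac12\omega_L\le h_L\le\omega_L,\qquad \frac{L}{2\vt^2}\mathbf 1_{\{\vt>L\}}\le-h_L'\le\frac{h_L}{\vt}.
\]
We integrate \eqref{ren} with $\Phi(z)=\int_0^zh_L(\Theta_n(r))\dd r\in[0,z]$. By \eqref{basic} and \eqref{source},
\begin{equation}\label{test}
 \iint h_L\cR+\frac L2\iint_{\{\vt>L\}}\kappa|\nabla\log\vt|^2\le c+\iint h_Lg\Delta f+\lambda\iint h_Lg\,\QQ:f'-\iint\psi_Lf':\SSS .
\end{equation}
Integration by parts and \eqref{gradf} give
\[
 \iint h_Lg\Delta f\le3\iint h_Lg|\nabla\log\vt||\nabla f|\le\frac18\iint h_L\cR+18C_0J(L),
\]
where $J(L)=\iint\omega_Lg|\nabla\log\vt|^2$. Let $M_0\ge8$. If $L\ge M_0$, we split the range of $\vt$ at the dyadic numbers between $M_0$ and $L$. If $L<M_0$, we use $\omega_Lg\le c(M_0)\kappa$, which holds because $k\ge\gamma$. In both cases \eqref{basic} yields
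\begin{equation}\label{J}
 J(L)\le c(M_0)+4\sum_{M_0\le M\le L}\alpha(M)E(M).
\end{equation}
We insert these bounds and \eqref{lam} in \eqref{test}, and obtain
\begin{equation}\label{step1}
 \tfrac18E(L)\le c+18C_0J(L)+\lambda^2\Gamma_1\iint\vt^2+I,\qquad
 I:=\iint h_L\big(\zeta\vt^2\varpi^2-\tfrac12\cR-\vt f':\SSS\big).
\end{equation}

\smallskip\noindent{\it Step 2: the case $A>1$.} By \eqref{basic}, $|\{\vt(t)>M\}|\le cM^{-m}$. For $M\ge M_0$ and $M_0$ large this is at most $|\Omega|/2$. The Sobolev--Poincar\'e inequality for $(\log\vt-\log M)_+$ then gives
\[
 \int_0^T|\{\vt(t)>2M\}|^{1/3}\dd t\le c\iint_{\{\vt>M\}}|\nabla\log\vt|^2\le cM^{-1-k}E(M).
\]
Consequently, whatever the value of $A$, the space-time measure of the level sets satisfies
\begin{equation}\label{level}
 |\{\vt>2M\}|\le cXM^{\delta-1-A}.
\end{equation}
If $A>1$, summation and \eqref{delta} give $\iint\vt^2\le c(M_0)+cXM_0^{1+\delta-A}$. By \eqref{work0}, $I\le c\iint\vt^2$. Thus \eqref{rec} follows from \eqref{J} and \eqref{step1}.

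\smallskip\noindent{\it Step 3: the case $A\le1$.} Now $\gamma\le k\le1/3$, so $\Gamma\equiv\Gamma_0$. Define
\[
 \beta=\frac{16C_0^2\zeta_1}{\Gamma_0},\qquad b=\min\{1,\beta\mathrm e^{-2f}\},\qquad F=\int_0^{f(\QQ)}\min\{1,\beta\mathrm e^{-2r}\}\dd r .
\]
From \eqref{f1} and $\frac12\varpi(1+|f'|)\le|f'|\le\varpi(1+|f'|)$ we get
\[
 (2C_0)^{-1}\varpi\,\mathrm e^f\le|f'|\le C_0\varpi\,\mathrm e^{2f}.
\]
The upper bound gives $b|f'|\le C_0\beta\varpi$. The lower bound gives $\Gamma_0b|f'|^2\ge4\zeta_1\varpi^2$ where $b<1$. Where $b=1$ we have $\Gamma_0b|f'|^2\ge4\zeta\varpi^2$. Therefore
\[
 B:=\tfrac12\Gamma_0b^2|f'|^2+\big(\zeta_1(1-b)^2+\zeta\big)\varpi^2\le\Gamma_0b|f'|^2,\qquad B\le C\xi^2\varpi^2 .
\]
Let $Z=bf':(\SSS+\Gamma_0\AAA)-\vt B$. By \eqref{Qeq}, $\Dt F=bf':(\SSS+\Gamma_0\AAA)-(\vt+\ep)\Gamma_0b|f'|^2$. Recalling that $f\le|f'|$, we obtain
\begin{equation}\label{FZ}
 \Dt F\le Z,\qquad |Z|\le C|\xi|\cP^{1/2},\qquad 0\le F\le\beta\varpi\le C\xi^2\varpi .
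\end{equation}
Next, \eqref{work0} with $r=1-b$ and Young's inequality give
\[
 \vt(f':\SSS-Z)=(1-b)\vt f':\SSS-\Gamma_0\vt bf':\AAA+\vt^2B\ge-\underline\mu|\DD|^2-\tfrac12\Gamma_0|\AAA|^2+\zeta\vt^2\varpi^2 .
\]
The right side is at least $-\frac12\cR+\zeta\vt^2\varpi^2$. Hence $I\le-\iint\psi_LZ$.

We decompose
\[
 \psi_L=\psi_{\min\{L,M_0\}}+\sum_{M_0<M\le L}\tau_M,\qquad \tau_M:=\psi_M-\psi_{M/2}\ge0 .
\]
The first summand contributes at most
\[
 M_0\iint|Z|\le cM_0\Big(\iint\omega_1\cP\Big)^{1/2}\Big(\iint(1+\vt)\Big)^{1/2}\le cM_0X^{1/2}.
\]
For the others, Lemma~\ref{lem:work} below gives
\begin{equation}\label{work}
 -\iint\tau_M(\vt)Z\le\frac{C|\xi|M^\delta X}{c_V(M)^{1/2}}+c\io\tau_M(\vt_{0,n})+c\iint_{\{M/4\le\vt\le M\}}R_0 .
\end{equation}
The last two terms have a bounded sum over $M$, because $\sum_M\tau_M(\vt)\le\vt$ and the sets overlap at most three times. This proves \eqref{rec}.
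\end{proof}

Under the hypotheses of Theorem~\ref{th:main} we take $\delta=0$. Then $\alpha(M)\le cM^{\gamma-k}$ is summable. If $A\le1$, then either $\xi=0$, or $m>1$ and $c_V(M)^{-1/2}$ is summable. For $M_0$ large, \eqref{rec} therefore gives $X\le c(1+X^{1/2})+X/2$, that is,
\begin{equation}\label{Xbound}
 X\le c .
\end{equation}

\subsection{The work of the entropic stress}

The next lemma uses a commutator of DiPerna--Lions type \cite{DiL}. As observed in \cite{CDP}, for a radial kernel it involves only the symmetric part of $\nabla\vu$.

\begin{lemma}\label{lem:work}
If $\Gamma\equiv\Gamma_0$, then \eqref{work} holds for all dyadic $M$ with $8\le M\le n$.
\end{lemma}

\begin{proof}
We abbreviate $\tau=\tau_M(\vt)$, $Y=M^\delta X$, $\kappa_M=\kappa(M)$ and $\cO=\{M/4\le\vt\le M\}$. Note that $\tau_M(\vt)=M\tau_1(\vt/M)$, where $\tau_1=\psi_1-\psi_{1/2}$ is smooth, vanishes on $[0,\frac14]$ and is constant on $[1,\infty)$. A bar denotes convolution in $x$ with a standard nonnegative radial mollifier $\eta_\ell$, supported in $\{|y|\le\ell\}$. We write
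\[
 \ell=\nu\sqrt{\kappa_M/M},
\]
with $\nu>0$ to be chosen at the end. The time variable is omitted from the notation.

\smallskip\noindent{\it Step 1: a weighted bound for differences.} Let $w=\max\{\vt/M,1/8\}^{1/4}$. We have $w^{-2}\le C\sum_{i\ge0}2^{-i/2}\omega_{2^iM}$. Since $\delta<1/30$, it follows that
\begin{equation}\label{w}
 \iint\frac{\cP}{w^2}\le CY,\qquad
 \iint|\nabla w|^2\le\frac C{\kappa_M}\sum_{i\ge-3}2^{i/2}\frac{E(2^iM)}{2^iM}\le\frac{CY}{M\kappa_M}.
\end{equation}
For any three points $x_1,x_2,x_3$,
\begin{equation}\label{three}
 |\tau(x_1)-\tau(x_2)|\,w(x_3)\le CM\big(|w(x_1)-w(x_3)|+|w(x_2)-w(x_3)|\big).
\end{equation}
Indeed, as a function of $w$, $\tau$ is bounded by $M$, is $CM$-Lipschitz, and is constant for $w\ge1$. If the left side is nonzero, then $w(x_i)<1$ for $i=1$ or $i=2$. Hence $w(x_3)\le1+|w(x_i)-w(x_3)|$, and \eqref{three} follows.

By \eqref{w}, \eqref{three} and the Cauchy--Schwarz inequality, for $|y|\le\ell$ and $0\le r\le1$,
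\begin{equation}\label{diff}
 \iint|\tau(x+y)-\tau(x)|\,\cP^{1/2}(x+ry)\le CM\ell\,\|\nabla w\|_{L^2(\Omega_T)}Y^{1/2}\le C\nu Y .
\end{equation}
Using \eqref{FZ} and $\bar\tau\ge0$, we deduce that
\begin{equation}\label{w1}
 -\iint\tau Z\le\iint|\tau-\bar\tau||Z|-\iint\bar\tau Z\le C|\xi|\nu Y-\iint\bar\tau\,\Dt F .
\end{equation}

\smallskip\noindent{\it Step 2: moving the material derivative.} The function $\bar F$ is smooth in $x$ and $H^1$ in $t$, so it is an admissible test function in \eqref{ren}. Put
\[
 K_1=\Big[\io\tau\bar F\Big]_0^T-\iint\tau\,\Dt\bar F,\qquad K_2=\iint\big(F\,\vu\cdot\nabla\bar\tau+\tau\,\vu\cdot\nabla\bar F\big).
\]
The kernel is even and $\Div\vu=0$, so
\begin{equation}\label{w2}
 -\iint\bar\tau\,\Dt F=K_1+K_2-\Big[\io\tau\bar F\Big]_0^T\le K_1+K_2+c\io\tau_M(\vt_{0,n}).
\end{equation}
Since $\int(\vu(x+y)-\vu(x))\cdot\nabla\eta_\ell(y)\dd y=0$, we may write
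\[
 K_2=\iint F(x)\int_{\RR^3}\big(\tau(x+y)-\tau(x)\big)\big(\vu(x+y)-\vu(x)\big)\cdot\nabla\eta_\ell(y)\dd y .
\]
The vector $\nabla\eta_\ell(y)$ is parallel to $y$. Hence
\[
 \big|\big(\vu(x+y)-\vu(x)\big)\cdot\nabla\eta_\ell(y)\big|\le|y||\nabla\eta_\ell(y)|\int_0^1|\DD(x+ry)|\dd r ,
\]
and \eqref{FZ}, \eqref{diff} give
\begin{equation}\label{w3}
 |K_2|\le C\xi^2\nu Y .
\end{equation}

\smallskip\noindent{\it Step 3: using the heat equation.} Since $M\le n$, we have $\tau=\Phi(z)$ with $\Phi$ smooth and $\Phi'(z)=j(\vt):=\tau_M'(\vt)/c_V(\vt)$. The function $j(\vt)$ vanishes outside $\cO$, and $|j|+M|j'|\le C/c_V(M)$. By \eqref{ren} and \eqref{source},
\[
 K_1=-\iint\kappa\nabla\vt\cdot\nabla(j\bar F)+\iint\nabla f\cdot\nabla(gj\bar F)+\iint j\bar F\big(\cR-\lambda g\,\QQ:f'+\vt f':\SSS\big).
\]
On $\cO$, $g$ is comparable with $M$ and $\kappa$ with $\kappa_M$. The definition of $X$ and \eqref{gradf} give
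\[
 \iint_{\cO}\Big(\cP+\frac{\kappa_M}M|\nabla\vt|^2+M|\nabla f|^2\Big)\le CY .
\]
We also use $\bar F\le C\xi^2$, \eqref{lam}, and $|\vt f':\SSS|\le C\cP$, which follows from \eqref{work0}. The result is
\begin{equation}\label{w4}
 K_1\le\frac{C}{c_V(M)}\Big(\xi^2Y+(M\kappa_MY)^{1/2}\|\nabla\bar F\|_{L^2(\cO)}\Big)+c\iint_{\cO}R_0 .
\end{equation}
To bound $\nabla\bar F$, we claim that for $(t,x)\in\cO$ and every $x'$,
\[
 F(x')\le C|\xi|\Big(\frac{\cP^{1/2}(x')}{Mw(x')}+|w(x)-w(x')|\Big).
\]
If $\vt(x')\ge M/8$, this follows from $\vt F\le C|\xi|\cP^{1/2}$ and $\vt=Mw^4\ge Mw/8$. If $\vt(x')<M/8$, it follows from $F\le C\xi^2$ and $w(x)-w(x')\ge4^{-1/4}-8^{-1/4}$. We integrate the claim against $|\nabla\eta_\ell(x-x')|$ and use \eqref{w}, obtaining
\[
 \|\nabla\bar F\|_{L^2(\cO)}\le C|\xi|Y^{1/2}\Big(\frac1{M\ell}+\frac1{(M\kappa_M)^{1/2}}\Big)=C|\xi|\Big(\frac Y{M\kappa_M}\Big)^{1/2}\Big(\frac1\nu+1\Big).
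\]
Thus the terms containing $Y$ in \eqref{w1}--\eqref{w4} add up to at most
\[
 C|\xi|Y\Big(\nu+\frac{1+1/\nu}{c_V(M)}\Big).
\]
The choice $\nu=c_V(M)^{-1/2}\le1$ proves \eqref{work}.
\end{proof}

\subsection{Weak sequential stability}\label{subsec:limit}

In this subsection we assume \eqref{Xbound}, and that either $\delta>0$ or $k>\gamma$. Then \eqref{J} and \eqref{level} imply
\begin{equation}\label{cons}
 E(n)+J(n)\le cn^\delta,\qquad \|\vt\|_{L^r(\Omega_T)}\le c(r)\quad\text{for }r<A+1-\delta .
\end{equation}
We always have $A+1\ge5/3$, and $A+1\ge8/3$ if $\gamma=1$. Hence
\begin{equation}\label{coef}
 \|\Gamma^{1/2}\|_{L^5(\Omega_T)}+\|g^{1/2}\|_{L^{5/2}(\Omega_T)}+\Gamma_1\iint\vt^2\le c .
\end{equation}

\medskip\noindent{\bf The mechanical fluxes.} We have $\iint(1+\vt)^{-2\delta}\cP\le c$. For $\delta=0$ this is the bound on $E(n)$. For $\delta>0$ it follows from $(1+\vt)^{-2\delta}\le c\sum_LL^{-2\delta}\omega_L$. Define $q\in(\frac{15}8,2]$ by $1/q=1/2+\delta$. Since $\vt$ is bounded in $L^\infty(0,T;L^1)$, H\"older's inequality shows that $\cP^{1/2}$ is bounded in $L^2(0,T;L^q)$. By the Korn and Calder\'on--Zygmund inequalities,
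\begin{equation}\label{mech}
 \|\vu\|_{L^2(0,T;W^{1,q})}+\|\QQ\|_{L^2(0,T;W^{2,q})}+\ep^{1/2}\|\Delta^2\vu\|_{L^2(0,T;L^q)}\le c .
\end{equation}
Interpolation with \eqref{basic} and with $|\QQ|\le1$ bounds $\vu$ in $L^{10/3-4\delta}(\Omega_T)$ and $\nabla\QQ$ in $L^{2q}(\Omega_T)$. By \eqref{f3},
\[
 |\Sigma(\HH)|\le C\big(|\AAA|+|\xi|(\vt+1)\varpi\big)\le C(1+\cP^{1/2}).
\]
So $\TT$ is bounded in $L^q(\Omega_T)$, and $p$ in $L^{5/3-2\delta}(\Omega_T)$. Since $\nabla\QQ:f'=\nabla f$, \eqref{gradf} gives
\[
 |\nabla\QQ:(\SSS+\Gamma\HH)|\le C\big(|\nabla\QQ||\nabla\vu|+\Gamma^{1/2}|\nabla\QQ|\cP^{1/2}+g^{1/2}\cP^{1/2}\big).
\]
We have $\frac{10}3-4\delta>3$, $\frac15+\frac3{2q}<1$ and $\frac25+\frac1q<1$. It follows that
\begin{equation}\label{flux}
 |\vu|^3,\quad |\nabla\QQ|^2\vu,\quad \sigma^t\vu,\quad \nabla\QQ:(\SSS+\Gamma\HH)\quad\text{are bounded in $L^r(\Omega_T)$ for some }r>1 .
\end{equation}
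Finally, $|\Gamma\HH|\le(g\varsigma)^{1/2}$. Hence $\Gamma\HH$, $\HH$, $(\vt+\ep)f'$ and $\partial_t\QQ$ are bounded in $L^{10/9}(\Omega_T)$.

\medskip\noindent{\bf The thermal fluxes.} We claim that for $N\ge e_c(1)$ and $L=\Theta_n(N)$,
\begin{equation}\label{zlevel}
 \iint_{\{N<z<2N\}}|\nabla z|^2\le\frac{cNL^\delta}{d(L)} .
\end{equation}
We use the relations $e_c(2r)\ge2e_c(r)$ and $rc_V(r)\le me_c(r)$, and the fact that $d(r)$ is comparable with $(1+r)^{k+1-m}$. On the part of the set where $z\le e_c(n)$ we have $L<\vt<2L$ and $\nabla z=c_V\nabla\vt$. Its contribution is bounded by means of \eqref{Xbound}, applied at the dyadic level in $(L/2,L]$.

The remaining part is empty unless $2N>e_c(n)$, in which case $L\ge n/2$. So it suffices to prove \eqref{zlevel} for $N\ge e_c(n)$. We integrate \eqref{ren} with $\Phi'(z)=\min\{1,(2-z/N)_+\}$, insert \eqref{source}, and integrate by parts in the term with $\Delta f$. By \eqref{gradf}--\eqref{work0} and \eqref{coef},
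\[
 \frac{d(n)}N\iint_{\{N<z<2N\}}|\nabla z|^2\le c\big(1+E(n)+J(n)\big)+\frac{g(n)}N\iint_{\{N<z<2N\}}|\nabla z||\nabla f| .
\]
Here $g(n)\le cn\kappa(n)\le cNd(n)$. Young's inequality, \eqref{gradf} and \eqref{cons} now give \eqref{zlevel}.

Let $V(t)=|\{z(t)>2N\}|\le c/N$. For large $N$, the Sobolev--Poincar\'e inequality for $\min\{(z-N)_+,N\}$ and \eqref{zlevel} give
\[
 \int_0^TV^{1/3}\dd t\le\frac{cL^\delta}{Nd(L)} .
\]
We have $\widehat\kappa_n\le mz\,d(\vt)$ and $1\le L\le cN^{1/m}$. By \eqref{mech}, $\vu$ is bounded in $L^2(0,T;L^{q^*})$ with $1/q^*=1/6+\delta$. Therefore
\begin{align*}
 \iint_{\{2N<z\le4N\}}\widehat\kappa_n&\le cNd(L)\int_0^TV\dd t\le cN^{\delta-2/3},\\
 \Big(\iint_{\{2N<z\le4N\}}z(1+|\vu|)\Big)^2&\le cN^2\int_0^TV^{5/3-2\delta}\dd t\le cN^{-\frac13+3\delta+(1-\frac{k+1}m)_+}.
\end{align*}
Both exponents are negative by \eqref{delta}. Summing over dyadic $N$, we see that $z$, $z\vu$ and $\widehat\kappa_n$ are equi-integrable. Furthermore, $|s_n|\le c(1+z+|\log\vt|+f)$ and $|\widetilde\kappa_n|\le c|\log\vt|+\widehat\kappa_n$. By \eqref{basic} and \eqref{fL6}, $(|\log\vt|+f)(1+|\vu|)$ is bounded in $L^2(0,T;L^{3/2})$. Together with \eqref{flux}, this shows that
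\begin{equation}\label{equi}
 \cE_n,\quad\cE_n\vu,\quad\widehat\kappa_n,\quad s_n,\quad s_n\vu,\quad\widetilde\kappa_n\quad\text{are equi-integrable on }\Omega_T .
\end{equation}

\medskip\noindent{\bf Compactness.} We now display the index $n$, and pass to subsequences without relabelling. By \eqref{amom}, $\partial_t\vu_n$ is bounded in $L^{3/2}(0,T;H^{-6})$. The Aubin--Lions lemma \cite{Si} and the bounds above give
\[
 \vu_n\to\vu\ \text{ in }L^3(\Omega_T),\qquad \QQ_n\to\QQ\ \text{ in }L^3(0,T;W^{1,3}),
\]
with $\vu_n$, $\QQ_n$ and $\nabla\QQ_n$ converging almost everywhere. By Fatou's lemma and the compactness of the sublevel sets of $f$, we have $\QQ\in\dom$ a.e.

The set where $z_n\ne e_c(\vt_n)$ has measure at most $c/n$. Outside this set, $s_n$ is a fixed continuous function of $(\log\vt_n,\QQ_n)\in\RR\times\dom$. These pairs are bounded in $L^2(0,T;H^1)$. By \eqref{basic}, they lie in a compact subset of $\RR\times\dom$ except on sets of uniformly small measure. With \eqref{equi}, this implies that the spatial mollifications of $s_n$ approximate $s_n$ in $L^1(\Omega_T)$, uniformly in $n$. For a fixed kernel, the mollifications are bounded in $W^{1,1}(\Omega_T)$ by \eqref{aent}. Hence $(s_n)$ is relatively compact in $L^1(\Omega_T)$.

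Since $n$ is dyadic, at almost every point $z_n=e_c(\vt_n)$ for all large $n$. Thus $s_c(\vt_n)$ has a finite limit a.e. As $s_c$ is a homeomorphism of $(0,\infty)$ onto $\RR$,
\[
 \vt_n\to\vt\in(0,\infty)\qquad\text{a.e. in }\Omega_T .
\]

\medskip\noindent{\bf Passage to the limit.} By Vitali's theorem, the quantities in \eqref{equi} converge in $L^1(\Omega_T)$ to $\cE$, $\cE\vu$, $\widehat\kappa(\vt)$, $s$, $s\vu$ and $\widetilde\kappa(\vt)$. Likewise $(\vt_n+\ep)f'(\QQ_n)\to\vt f'(\QQ)$ in $L^1(\Omega_T)$. So $\HH_n$ converges weakly to the tensor $\HH$ of \eqref{defH}.

The other products are handled by a consequence of Egorov's theorem: if $a_n\to a$ a.e., $b_n\rightharpoonup b$ in $L^1$, and $a_nb_n$ is equi-integrable, then $a_nb_n\rightharpoonup ab$ in $L^1$. With $p$ the weak limit of $p_n$, this identifies the limits of $\SSS_n$, $\Gamma(\vt_n)\HH_n$, $\sigma_n$ and of the fluxes in \eqref{flux}. It also identifies the weak $L^2$-limits of
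\[
 (\mu(\vt_n)/\vt_n)^{1/2}\DD_n,\qquad(\Gamma(\vt_n)/\vt_n)^{1/2}\HH_n,\qquad\kappa(\vt_n)^{1/2}\nabla\log\vt_n .
\]
Hence $\iint\varsigma\varphi\le\liminf\iint\varsigma_n\varphi$ for $\varphi\ge0$. The initial energies and entropies converge in $L^1(\Omega)$. We obtain \eqref{Qeq} with its initial condition, \eqref{wmom} and \eqref{went}.

It remains to show that the right side of \eqref{aen} tends to zero. Tested with $\varphi$, it is bounded by
\[
 \ep\iint|\Delta^2\vu_n|\,|\varphi\Delta^2\vu_n-\Delta^2(\varphi\vu_n)|\le c(\varphi)\,\ep\int_0^T\|\Delta^2\vu_n\|_{L^q}\|\vu_n\|_{W^{3,q'}}\dd t .
\]
The embedding $W^{4,q}\subset W^{3,q'}$ is compact, because $2\delta<1/3$. So for each $\eta>0$ we have $\|\vu_n\|_{W^{3,q'}}\le\eta\|\Delta^2\vu_n\|_{L^q}+c(\eta)\|\vu_n\|_{L^2}$. By \eqref{mech}, the expression above is at most $c(\varphi)(\eta+c(\eta)\ep^{1/2})$. This proves \eqref{wen}. The limit inherits all the bounds, and for $\delta=0$ they are those asserted in Theorem~\ref{th:main}.\qed

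\section{Analytical properties of the Ball--Majumdar potential}\label{sec:BM}

We use the dual description of $f$ (see \cite{BM} and \cite[Section 2]{LX}). For $\Lambda\in\TS$ let $\mathcal Z(\Lambda)=\int_{S^2}\exp(\Lambda\pp\cdot\pp)\dd\pp$. The gradient of $\log\mathcal Z$ is a smooth diffeomorphism of $\TS$ onto $\dom$, and $f$ is the Legendre transform of $\log\mathcal Z$. For $\Lambda=f'(\QQ)$, the minimizer in \eqref{BM} is $\rho=\exp(\Lambda\pp\cdot\pp)/\mathcal Z(\Lambda)$, and $f''(\QQ)$ is the inverse of $(\log\mathcal Z)''(\Lambda)$.

Inequality \eqref{f2} is \cite[Proposition 4.3]{FSRZ}. Its reduction to a bound on a variance appears in \cite{LX}, and for the entropic barrier of a convex body in \cite{BuE}. Inequality \eqref{f1} is a form of the blow-up estimates of \cite{LXZ}. We include a proof because one elementary bound gives all three inequalities.

\begin{proposition}
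The tensor $\Sigma(f')$ is symmetric, \eqref{f1}--\eqref{f3} hold, and the sublevel sets of $f$ are compact subsets of $\dom$.
\end{proposition}

\begin{proof}
Choose axes in which $\Lambda=f'(\QQ)$ is diagonal, with entries $\Lambda_1\le\Lambda_2\le\Lambda_3$. Put $\nu_i=\Lambda_3-\Lambda_i$ and $U(\pp)=\nu_1p_1^2+\nu_2p_2^2$. Then $\nu_1\ge\nu_2\ge0$, and $|\Lambda|$ is comparable with $\nu_1$. Moreover $\rho=\mathrm e^{-U}/I(1)$, where $I(t)=\int_{S^2}\mathrm e^{-tU}\dd\pp$. We write $\langle\cdot\rangle$ for the mean with respect to $\rho$.

In the coordinates $\pp=(r,\sqrt{1-r^2}\sin\phi,\sqrt{1-r^2}\cos\phi)$ the measure is $\mathrm dr\dd\phi/4\pi$, and
\[
 \max\{\nu_1r^2,\nu_2\sin^2\phi\}\le U\le\nu_1r^2+\nu_2\sin^2\phi .
\]
The left side is at least half the right side. Thus $I(t)$ lies between two products of one-dimensional integrals. Both $I(1)$ and $I(1/2)$ are therefore comparable with $(1+\nu_1)^{-1/2}(1+\nu_2)^{-1/2}$, with absolute constants. Consequently $\langle\mathrm e^{U/2}\rangle=I(1/2)/I(1)$ is bounded by an absolute constant, and so are $\langle U\rangle$ and $\langle U^2\rangle$.

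Since $f=\langle\log\rho\rangle=-\langle U\rangle-\log I(1)$, the quantity $\mathrm e^{2f}$ is comparable with $(1+\nu_1)(1+\nu_2)$. This product lies between $1+\nu_1$ and $(1+\nu_1)^2$, which proves \eqref{f1}. In particular $\Lambda$ is bounded on each sublevel set of $f$, so these sets are compact in $\dom$.

By the Cauchy--Schwarz inequality, $(\Lambda:\VV)^2\le(\log\mathcal Z)''[\Lambda,\Lambda]\,f''[\VV,\VV]$. The first factor equals $\langle U^2\rangle-\langle U\rangle^2$. This proves \eqref{f2}.

The tensor $\MM=\langle\pp\otimes\pp\rangle$ is diagonal. Hence $\Sigma(\Lambda)=2\xi((\Lambda:\MM)\MM-\Lambda\MM)$ is symmetric, with norm at most $4|\xi||\Lambda|$. As $\operatorname{tr}\MM=1$, this expression is unchanged when $\Lambda$ is replaced by $\Lambda-\Lambda_3\II=-\operatorname{diag}(\nu_1,\nu_2,0)$. Its norm is therefore also at most $4|\xi|\langle U\rangle$. This gives the first inequality in \eqref{f3}, and the second follows from \eqref{adj}.
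\end{proof}

\section{The case of borderline exponents}\label{sec:border}

We finally consider the endpoint $k=\gamma$, and constant specific heat with $k\le1/3$. Both occur for the system with constant coefficients, $k=0$, $m=1$, $\Gamma_1=0$. The sums in \eqref{rec} are no longer bounded for $\delta=0$, and we accept a small loss of integrability.

\begin{theorem}\label{th:border}
Let the assumptions of Subsection~\ref{subsec:hyp} hold with $k\ge\gamma$ and $1\le m<\frac32(k+1)$, and let $1<q<2$. There are $K_*>0$, depending only on $k,m,q$, and $\xi_*>0$, depending only on $q$ and the coefficients other than $\xi$, with the following property. Suppose that
\[
 \lim_{r\to\infty}\frac{\kappa(r)}{\Gamma(r)}>K_*,
\]
and, if $m=1$ and $k\le1/3$, that $|\xi|\le\xi_*$. Then for all data and all $T>0$ there is a weak solution in the sense of Definition~\ref{def:weak}, with
\[
 \vu\in L^2(0,T;W^{1,q}),\qquad\QQ\in L^2(0,T;W^{2,q}),\qquad f(\QQ)\in L^2(0,T;L^6),\qquad p\in L^{3/2}(\Omega_T).
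\]
\end{theorem}

\begin{proof}
Choose $\delta>0$, depending only on $k,m,q$, which satisfies \eqref{delta} and $1/2+\delta\le1/q$. Then $\sum_{M\le L}M^\delta\le L^\delta/(1-2^{-\delta})$. Set $K_*=2304\,C_0/(1-2^{-\delta})$. For large $M_0$ we have $\alpha(M_0)\le1/K_*$, so the second term on the right of \eqref{rec} is at most $XL^\delta/4$.

If $A>1$ or $m>1$, a larger choice of $M_0$ gives $W\le L^\delta/4$. Otherwise $m=1$ and $k\le1/3$. For $|\xi|\le1$ we then have $W\le C|\xi|L^\delta/(1-2^{-\delta})$, with $C$ independent of $\xi$, of the data and of $T$. So $W\le L^\delta/4$ if $\xi_*$ is small.

In every case $X\le c(1+X^{1/2})+X/2$. This is \eqref{Xbound}, and Subsection~\ref{subsec:limit} applies.
\end{proof}

\begin{remark}
Three situations are not covered by Theorems~\ref{th:main} and~\ref{th:border}: the borderline exponents with arbitrary material constants, the range $k<1$ when $\Gamma_1>0$, and the range $m\ge\frac32(k+1)$. We do not claim that existence fails in any of them.
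\end{remark}

\appendix
\section{Construction of the approximate solutions}

Here $n$ is fixed, and constants may depend on it. Let
\[
 \cV=\{\vv\in C([0,T];L^2)\cap L^2(0,T;H^4):\ \Div\vv=0\},\qquad \cW=L^2(0,T;H^2)\cap H^1(0,T;L^2).
\]
Note that $\cV\subset L^2(0,T;W^{1,\infty})$.

\begin{lemma}\label{lem:Q}
Let $\vv\in\cV$, and let $\vt$ be measurable with $0\le\vt\le n$. Then \eqref{Qeq}, \eqref{Hn}, with velocity $\vv$ and datum $\QQ_{0,n}$, has a unique solution $\QQ\in\cW$ with $f(\QQ)\in L^\infty(\Omega_T)$. Both norms are bounded in terms of $\|\vv\|_{\cV}$. The map $(\vv,\vt)\mapsto\QQ$ is continuous from $\cV\times L^1(\Omega_T)$ to $\cW$.
\end{lemma}

\begin{proof}
Suppose first that $\vv$ and $\vt$ are smooth. The system is semilinear with a scalar, uniformly parabolic principal part. It has a classical solution as long as $\QQ$ stays in a compact subset of $\dom$. Following \cite{Wi}, we use convexity and \eqref{f3} to get
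\[
 \partial_tf+\vv\cdot\nabla f-\Gamma\Delta f\le C_0|\xi||\nabla\vv|+\Gamma(\lambda|f'|-\ep|f'|^2)\le c(1+\|\nabla\vv(t)\|_{L^\infty}).
\]
The maximum principle bounds $f(\QQ)$, hence $f'$, so the solution exists up to time $T$. Testing with $-\Delta\QQ$ and using Gronwall's lemma gives the bound in $\cW$. These bounds do not involve derivatives of $\vt$. Existence in general follows by approximation and weak compactness.

For two solutions, $\VV=\QQ_1-\QQ_2$ satisfies
\[
 \|\partial_t\VV-\Gamma(\vt_1)\Delta\VV\|_{L^2}\le c(1+\|\vv_1\|_{W^{1,\infty}})\|\VV\|_{H^1}+cR(t),
\]
where $R=\|\vv_1-\vv_2\|_{W^{1,\infty}}+\|(\vt_1-\vt_2)(1+|\Delta\QQ_2|)\|_{L^2}$. Testing with $\VV-\Delta\VV$ gives $\|\VV\|_{\cW}\le c\|R\|_{L^2(0,T)}$. This proves uniqueness and, by dominated convergence, continuity.
\end{proof}

The next lemma belongs to the standard $L^1$-theory of parabolic equations \cite{BG,BlM}.

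\begin{lemma}\label{lem:z}
Let $\vv\in\cV$ and $z_0\in L^\infty(\Omega)$, and let $d$ be measurable with values in a fixed compact subset of $(0,\infty)$. The variational solution operator $G\mapsto z$ of
\[
 \partial_tz+\Div(z\vv-d\nabla z)=G,\qquad z(0)=z_0,
\]
extends to an order-preserving, $1$-Lipschitz map from $L^1(\Omega_T)$ to $C([0,T];L^1)$. The solution belongs to $L^1(0,T;W^{1,1})$, its truncations belong to $L^2(0,T;H^1)$, and \eqref{ren} holds with velocity $\vv$. The map $(\vv,d,G)\mapsto z$, from $\cV\times L^1\times L^1$ to $L^1(\Omega_T)$, is continuous and takes bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
For $G\in L^2$, testing with Lipschitz functions of $z$, or of the difference of two solutions, gives comparison, the $L^1$-estimate, and for $N\ge\|z_0\|_{L^\infty}$
\begin{equation}\label{trunc}
 \iint_{\{|z|<N\}}d|\nabla z|^2\le N(\|G\|_{L^1}+\|z_0\|_{L^1}),\qquad
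 \frac1N\iint_{\{N<|z|<2N\}}d|\nabla z|^2\le\iint_{\{|z|>N\}}|G| .
\end{equation}
The operator therefore extends by density. The first bound in \eqref{trunc} and the bound in $L^\infty(0,T;L^1)$ control $z$ in $L^r(0,T;W^{1,r})$ for $r<5/4$, by the interpolation argument of \cite{BG}. The equation bounds $\partial_tz$ in $L^1(0,T;H^{-3})$, and compactness follows from \cite{Si}. By the uniform $L^1$-estimate, continuity need only be checked for fixed $G\in L^2$. There it follows from the energy estimate for a difference.

To prove \eqref{ren}, let $G_i\in L^2$ converge to $G$ in $L^1$, with solutions $z_i$. Let $S_N$ be smooth, with $S_N(r)=r$ for $|r|\le N$, $S_N'(r)=0$ for $|r|\ge2N$, $0\le S_N'\le1$ and $|S_N''|\le2/N$. Then $S_N(z_i)$ solves the equation with source $S_N'(z_i)G_i-dS_N''(z_i)|\nabla z_i|^2$. By \eqref{trunc}, this source differs from $G_i$ in $L^1$ by at most $3\iint_{\{|z_i|>N\}}|G_i|$, which tends to zero as $N\to\infty$, uniformly in $i$.

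Hence $S_N(z)\in L^\infty\cap L^2(0,T;H^1)$ solves the equation with source $G+\mathfrak m_N$, where the measures $\mathfrak m_N$ tend to zero in total variation. We mollify this equation in $(t,x)$, multiply it by $\Phi'$ of the mollified function, and remove the mollification. This gives \eqref{ren} for $S_N(z)$, up to a measure of mass at most $\|\Phi'\|_{L^\infty}\|\mathfrak m_N\|$. Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
{\it Step 1: a fixed point.} Fix $R>0$. Given $(\tilde\vu,\tilde z)\in\cV\times L^1(\Omega_T)$, set
\[
 \omega=R/\max\{R,\|\tilde\vu\|_{\cV}\},\qquad \vv=\omega\tilde\vu,\qquad\vt=\Theta_n(\tilde z).
\]
Let $\QQ$ be given by Lemma~\ref{lem:Q}, and compute $\TT$ and $G$ from $(\vv,\QQ,\vt)$. Then $\TT-\vv\otimes\vv\in L^2(\Omega_T)$ and $G\in L^1(\Omega_T)$ are bounded in terms of $R$ and depend continuously on $(\tilde\vu,\tilde z)$. For $\nabla\QQ\odot\nabla\QQ$ this uses $\|\nabla\VV\|_{L^4}^2\le c\|\VV\|_{L^\infty}\|\VV\|_{H^2}$.

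Let $z$ be given by Lemma~\ref{lem:z}, with $d=d(\vt)$ and datum $z_{0,n}$. Let $\vu$ solve the linear problem
\begin{equation}\label{lin}
 \Div\vu=0,\qquad\partial_t\vu+\ep\Delta^4\vu+\nabla p=\Div(\TT-\vv\otimes\vv),\qquad\vu(0)=\vu_{0,n}.
\end{equation}
By Fourier series, $\vu$ is bounded in $L^2(0,T;H^7)\cap H^1(0,T;H^{-1})$, which embeds compactly in $\cV$. The map $(\tilde\vu,\tilde z)\mapsto(\vu,z)$ is thus continuous with relatively compact range. By Schauder's theorem it has a fixed point. We work with this fixed point, and let $\Dt$ refer to $\vv=\omega\vu$.

\smallskip\noindent{\it Step 2: positivity.} Where $z\le0$ we have $\vt=0$ and $G\ge0$. We use \eqref{ren} with a convex $\Phi$ which vanishes on $[0,\infty)$ and is positive elsewhere, and find $z\ge0$. Since $f'$ is bounded, \eqref{Qeq}, \eqref{f3} and Young's inequality give $G\ge-c\vt^2\ge-c_1z$. Thus $\mathrm e^{c_1t}z$ solves the linear equation with a nonnegative source. By comparison, $z\ge\mathrm e^{-c_1T}e_c(\ep)>0$. We may now take $\Phi'=1/\Theta_n$ on the range of $z$ in \eqref{ren}. This gives \eqref{aent}, with $\vv$ in place of $\vu$.

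\smallskip\noindent{\it Step 3: removing the cut-off.} By density, the identity
\[
 \Dt\tfrac12|\nabla\QQ|^2=\Div(\nabla\QQ:\Dt\QQ)-\Delta\QQ:\Dt\QQ-(\nabla\QQ\odot\nabla\QQ):\nabla\vv
\]
holds for $\QQ\in\cW$. We combine it with \eqref{Qeq}, \eqref{adj}, \eqref{aheat} and $\AAA-\ep f'=\HH+\vt f'$, and obtain
\begin{equation}\label{int}
 \Dt e_n-\Delta\widehat\kappa_n=\Div(\nabla\QQ:\Dt\QQ)+\TT:\nabla\vv+\ep|\Delta^2\vv|^2 .
\end{equation}
Testing \eqref{lin} with $\vv$ and adding the integral of \eqref{int} gives
\[
 \frac{\mathrm d}{\mathrm dt}\io\Big(\frac\omega2|\vu|^2+e_n\Big)=\ep\Big(1-\frac1\omega\Big)\io|\Delta^2\vv|^2\le0 .
\]
Since $|\vv|^2\le\omega|\vu|^2$, this inequality and the entropy balance yield \eqref{basic} for $\vv$, with a constant independent of $R$. As $\vt\le n$, it follows that $\|\vv\|_{\cV}\le c_2$, with $c_2$ independent of $R$.

Take $R>c_2$. If $\omega<1$ we would have $\|\vv\|_{\cV}=R$, which is impossible. Hence $\vv=\vu$. Finally, we multiply \eqref{amom} by $\vu$ and add \eqref{int} to obtain \eqref{aen}.
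\end{proof}

\end{document}
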